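\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\latt}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

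\begin{document}

\title{Cocompact reflection groups on quaternionic hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the quaternionic hyperbolic spaces of dimension $2$, $3$ and $4$ admit cocompact discrete groups generated by reflections. The examples are the full isometry groups of the unimodular Lorentzian lattices over the icosian ring, which by a theorem of Emery and Kim are the cocompact lattices of smallest covolume in $\Sp(n,1)$. For $n\le 3$ we give $n+2$ explicit generating reflections. For $n=4$ the proof is a descent on the norms of rational hyperplanes, which ends in a calculation over the field with four elements. It follows that the smallest compact quaternionic hyperbolic orbifolds in these dimensions have simply connected underlying spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begin{small}
\tableofcontents
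\end{small}

\section{Introduction}

This paper concerns the existence of cocompact reflection groups on quaternionic hyperbolic space $\HH H^n$. A reflection of a real, complex or quaternionic hyperbolic space is a nontrivial isometry that fixes a hyperplane pointwise. It is a basic problem to decide which of these spaces carry discrete reflection groups with compact or finite-volume quotient (see \cite{Bel16, BEK19}). In the real case, Vinberg \cite{Vin84} proved that cocompact reflection groups do not exist in dimension $30$ or higher, and Bugaenko \cite{Bug84, Bug92} constructed them up to dimension $8$. In the complex case, cocompact examples in small dimensions go back to Mostow \cite{Mos80} and Deligne--Mostow \cite{DM86}.

The quaternionic case was first studied by Allcock, who found reflection groups of finite covolume on $\HH H^n$ for $n=1,2,3,5$ in \cite{All00a} and for $n=7$ in \cite{All00b}. Further results on generators were obtained by Basak \cite{Bas07} and by Mark--Paupert--Polletta \cite{MPP21}. All of these groups are defined over the Hurwitz integers, so they have cusps. To our knowledge, the literature contains no cocompact reflection group on $\HH H^n$ for any $n\ge2$. The standard constructions are not available for this problem. The mirrors have real codimension four and do not bound a polyhedron, there is no complex structure to support a period map, and there is no cusp from which to measure heights as in Allcock's work.

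Our examples come from the ring $\cI$ of icosians. Let $\tau=(1+\sqrt5)/2$, and let $L_n$ be the right $\cI$-module with basis $e_0,\dots,e_n$ and Hermitian form
$$
\latt{x,y}=-\tau\,\overline{x}_0y_0+\overline{x}_1y_1+\dots+\overline{x}_ny_n .
$$
This is the quaternionic version of the quadratic form in \cite{Bug84}. The isometry group $\Gamma_n$ of $L_n$ is a cocompact lattice in $\Sp(n,1)$.

\begin{theorem}[see Theorem \ref{th:three} and Theorem \ref{th:step}]\label{mth1}
For $n=2,3,4$ the group $\Gamma_n$ is generated by reflections. In particular, there are cocompact discrete reflection groups on $\HH H^2$, $\HH H^3$ and $\HH H^4$.
\end{theorem}

Up to dimension three the generators can be written down.

\begin{theorem}[see Lemma \ref{lem:monomial} and Theorem \ref{th:three}]\label{mth2}
Let $1\le n\le3$, and let $\zeta_1,\zeta_2\in\cI$ be non-commuting elements of absolute value $1$ and real part $\tau/2$. Then $\Gamma_n$ is generated by the following $n+2$ reflections: the two maps $x_1\mapsto\zeta_jx_1$, the transpositions of $x_i$ and $x_{i+1}$ for $1\le i<n$, and
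$$
T:(x_0,x_1)\longmapsto(\tau x_0-x_1,\ \tau x_0-\tau x_1).
$$
\end{theorem}

Emery and Kim \cite[Theorem 3]{EK22} proved that for every $n\ge2$ the group $\Gamma_n$ is, up to conjugacy, the unique cocompact lattice of smallest covolume in $\Sp(n,1)$. (They use $-\tau^{-1}$ in place of $-\tau$, which amounts to rescaling $e_0$ by a unit.) By Armstrong's theorem \cite{Arm68}, the fundamental group of the space $\Gamma_n\backslash\HH H^n$ is the quotient of $\Gamma_n$ by the subgroup generated by the elements with fixed points. Theorem \ref{mth1} therefore has the following consequence.

\begin{corollary}
For $n=2,3,4$, the compact quaternionic hyperbolic $n$-orbifold of smallest volume has simply connected underlying space.
\end{corollary}

Theorem \ref{mth2} is proved by reducing heights, as in \cite{Con83, All00a}, except that the height is measured from an interior point. The covering estimate behind this argument fails when $n=4$, and there we need a different method. It suffices to show that reflections act transitively on the vectors of norm one. Any two such vectors are orthogonal to a common vector $v$ of positive norm, and we argue by induction on the norm of $v$. The lattice $v^\perp$ has finite index in a copy of $L_3$, in which Theorem \ref{mth2} joins any two orthogonal bases by a chain of elementary moves. Each move leaves a positive-definite plane untouched, and that plane contains a vector of $L_4$ which is shorter than $v$. This reduces the problem to vectors $v$ of norm two, which we treat by reduction modulo $2$. The passage to a commensurable unimodular lattice is in the spirit of Kneser's neighbor method \cite{Kne57}. Kneser \cite{Kne81} also used strong approximation to prove generation by reflections for orthogonal groups of real rank at least two, whereas our groups have real rank one. The proofs involve no computer calculations. We do not decide the case $n\ge5$.

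In \S\ref{sec:prelim} we collect the facts about icosian lattices that we need and introduce the elementary moves. Theorem \ref{mth2} is proved in \S\ref{sec:three}, and \S\ref{sec:four} contains the descent which completes the proof of Theorem \ref{mth1}. Some remaining problems are listed in \S\ref{sec:open}.

\section{Hermitian lattices over the icosians}\label{sec:prelim}

This section fixes notation and records some arithmetic facts.

\subsection{The icosian ring}
Let $k=\QQ(\sqrt5)$, with ring of integers $\ZZ[\tau]$. We write $a\mapsto a'$ for the Galois conjugation and put $\Nm(a)=aa'$ and $\Tr(a)=a+a'$. Thus $\tau^2=\tau+1$ and $\tau'=-\tau^{-1}$. The totally positive units are the even powers of $\tau$, and the primes $2$ and $3$ are inert. Hence a totally positive integer $a$ with $\Nm(a)<5$ has the form $\tau^{2j}$ or $2\tau^{2j}$. Every totally positive integer has trace at least $2$. So $1$ is not a sum of two or more totally positive integers, and $2$ is not a sum of three or more.

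Let $B\subset\HH$ be the quaternion algebra $(-1,-1)_k$ and let $\cI\subset B$ be the icosian ring (see \cite[\S8.2]{CS99} and \cite[p.~141]{Vig80}). The algebra $B$ is ramified exactly at the two real places, $\cI$ is a maximal order, and every one-sided ideal of $\cI$ is principal. For nonzero $x\in\cI$ the number $\abs{x}^2$ is a totally positive element of $\ZZ[\tau]$. The group
$$
\cU=\{\eps\in\cI:\abs{\eps}=1\}
$$
is the binary icosahedral group of order $120$, and $2\re\eps\in\{0,\pm1,\pm2,\pm\tau,\pm\tau^{-1}\}$ for $\eps\in\cU$. We set
$$
\cZ=\{\zeta\in\cU: 2\re\zeta=\tau\}.
$$
Any two non-commuting elements of $\cZ$ generate $\cU$. Every $\zeta\in\cZ$ satisfies
\begin{equation}\label{eq:zeta}
\zeta^5=-1,\qquad \zeta+\zeta^{-1}=\tau,\qquad \tau(1-\zeta)=\zeta^{-2}.
\end{equation}

\begin{lemma}\label{lem:units}
\begin{enumerate}
\item For every $y\in\HH$ there is $\eps\in\cU$ with $\re(\eps y)\ge\dfrac{\tau^2}{2\sqrt2}\abs{y}$.
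\item Let $q\in\{4,5\}$ and let $V$ be a right $\cI$-module with $q^2$ elements. Then $V$ is a plane over the residue field $\FF_q$ of $\ZZ[\tau]$, the action of $\cU$ defines a surjection onto $\SL(V)$, and the trace of $\eps$ on $V$ is the residue class of $2\re\eps$. In particular, $\cU$ is transitive on $V\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The convex hull of $\cU$ is the regular $600$-cell. Its facets are regular tetrahedra whose vertices have mutual inner product $\tau/2$. The center of a facet therefore has squared length $(4+6\tau)/16=\tau^4/8$. So the convex hull contains the ball of radius $\tau^2/(2\sqrt2)$, which is equivalent to the claim.

(2) Let $\fp$ be the unique prime of $k$ that divides $q$. The module $V$ has a simple quotient, which is a module over $\cI/\fp\cI\cong M_2(\FF_q)$ and so has $q^2$ elements. Hence $V$ is this simple module, and the reduced trace and norm reduce to the trace and determinant on $V$. If $q=5$, then $-1$ acts nontrivially. Every nontrivial normal subgroup of $\cU$ contains $-1$, so $\cU$ acts faithfully. If $q=4$, then the elements of $\cZ$ have nonzero trace and so act nontrivially, and the simple group $\cU/\{\pm1\}$ acts faithfully. The claim follows because $\abs{\SL_2(\FF_5)}=120$ and $\abs{\SL_2(\FF_4)}=60$.
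\end{proof}

\subsection{Hermitian lattices}
A \emph{Hermitian lattice} is a free right $\cI$-module $M$ of finite rank with a nondegenerate Hermitian form with values in $\cI$, linear in the second variable. We call $\latt{x,x}$ the \emph{norm} of $x$. Scalars from $k$ are central and will often be written on the left. The dual lattice is denoted $M^\vee$, and $M$ is \emph{unimodular} if $M=M^\vee$. We say that $M$ is \emph{Lorentzian} if it has signature $(m,1)$ with $m\ge1$ and becomes positive-definite at the other real place of $k$. For example, $L_n$ is unimodular and Lorentzian. Its isometry group $\Gamma_n$ is discrete and cocompact in $\Sp(n,1)$ by the theorem of Borel and Harish-Chandra and Godement's criterion; see \cite[\S2.3]{EK22}.

We use three standard facts (see \cite{Shi63}, \cite[Chapter 10]{Sch85} and \cite[Theorem 7.12]{PR94}).
\begin{enumerate}
\item[(F1)] Nondegenerate Hermitian spaces over $B$ are classified by their dimension and their signatures at the two real places.
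\item[(F2)] For each prime $\fp$ of $k$ we have $\cI_\fp\cong M_2(\ZZ[\tau]_\fp)$, and Hermitian lattices over $\cI_\fp$ correspond to alternating lattices of twice the rank. In particular, $M_\fp$ has an orthogonal basis, and every element of $\ZZ[\tau]_\fp$ is the reduced norm of an element of $\cI_\fp$.
\item[(F3)] (Strong approximation.) If two Lorentzian lattices in the same space are isometric at every prime $\fp$, then they are isometric.
\end{enumerate}

A nonzero vector $v\in L_n$ is \emph{primitive} if $vB\cap L_n=v\cI$. Since one-sided ideals are principal, every nonzero vector is an $\cI$-multiple of a primitive one.

\begin{lemma}\label{lem:lattices}
\begin{enumerate}
\item Every unimodular Lorentzian lattice of rank $m+1$ is isometric to $L_m$.
\item Let $n\ge2$ and let $v\in L_n$ be primitive of norm $d>0$. Then $L_n\cap v^\perp$ is contained with index $\Nm(d)^2$ in a lattice isometric to $L_{n-1}$.
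\item Let $n\ge4$, and suppose that $v,w\in L_n$ span a positive-definite subspace. Then $L_n$ contains a vector of norm $1$ which is orthogonal to both $v$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (F2), a unimodular lattice has an orthonormal basis at every prime. Now apply (F1) and (F3).

(2) Put $M=L_n\cap v^\perp$. As $L_n$ is unimodular, $M^\vee/M\cong(v\cI)^\vee/v\cI\cong\cI/d\cI$ has $\Nm(d)^4$ elements. Let $(x_i)$ be an orthogonal basis of $M_\fp$ and choose $\alpha_i\in\cI_\fp$ of reduced norm $\latt{x_i,x_i}$. The vectors $x_i\alpha_i^{-1}$ span a unimodular lattice which contains $M_\fp$, and which equals $M_\fp$ for almost all $\fp$. These local lattices define a unimodular lattice $M^+\supseteq M$. Since $[M^\vee:M^+]=[M^+:M]$, the index of $M$ in $M^+$ is $\Nm(d)^2$. By (1), $M^+\cong L_{n-1}$.

(3) Let $K=L_n\cap(vB+wB)$ and $M=L_n\cap K^\perp$. Then $M$ is Lorentzian of rank at least $3$, and the module $M^\vee/M\cong K^\vee/K$ is generated by two elements. It therefore cannot map onto $(\cI/\fp\cI)^3$. So in an orthogonal basis of $M_\fp$ some vector has unit norm, and by (F2) there is $r_\fp\in M_\fp$ of norm $1$. By (F1), the space $M\otimes k$ contains a vector $r$ of norm $1$. At each of the finitely many primes with $r\notin M_\fp$, Witt's theorem provides an isometry $g_\fp$ of $M\otimes k_\fp$ with $g_\fp r_\fp=r$. Replacing $M_\fp$ by $g_\fp M_\fp$ at these primes gives a lattice which contains $r$, and this lattice is isometric to $M$ by (F3).
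\end{proof}

\subsection{Reflections}
A vector of norm $1$ is a \emph{short root} and a vector of norm $2$ is a \emph{long root}. A short root $r$ and a long root $t$ of $L_n$ define reflections
$$
\sigma_{r,\eps}:x\mapsto x-r(1-\eps)\latt{r,x}\quad(\eps\in\cU\setminus\{1\}),\qquad\qquad
\sigma_t:x\mapsto x-t\latt{t,x}
$$
in $\Gamma_n$. Let $R_n\le\Gamma_n$ be the subgroup generated by all of them. The map $T$ of Theorem \ref{mth2} is the reflection in the long root $\tau^{-1}e_0+\tau e_1$, and the other maps in that theorem are $\sigma_{e_1,\zeta_j}$ and $\sigma_{e_i-e_{i+1}}$. For any $n\ge1$, let $G_n\le R_n$ be the group generated by these $n+2$ reflections.

An element of $\Gamma_n$ is called \emph{monomial} if it is the product of a permutation of $e_1,\dots,e_n$ and a diagonal matrix with entries in $\cU$.

\begin{lemma}\label{lem:monomial}
The stabilizer of $e_0\cI$ in $\Gamma_n$ consists of the monomial elements, and it is contained in $G_n$.
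\end{lemma}

\begin{proof}
The short roots orthogonal to $e_0$ are the vectors $e_i\eps$ with $i\ge1$ and $\eps\in\cU$, because $1$ is not a sum of several totally positive integers. This gives the first claim. Clearly $G_n$ contains the monomial elements that fix $e_0$. For $\zeta\in\cZ$, the product $T\sigma_{e_1,\zeta}$ acts on the coordinates $(x_0,x_1)$ by the matrix
$$
A=\begin{pmatrix}\tau&-\zeta\\ \tau&-\tau\zeta\end{pmatrix}
$$
over the commutative field $k(\zeta)$. By \eqref{eq:zeta}, $A$ has trace $\zeta^{-2}$ and determinant $-\zeta=\zeta^{-4}$. The Cayley--Hamilton theorem gives $A^3=-\zeta^{-6}=\zeta^{-1}$. Hence $G_n$ contains $\diag(\zeta,1,\dots,1)$ for all $\zeta\in\cZ$, and $\cZ$ generates $\cU$.
\end{proof}

\subsection{Frames}\label{sec:frames}
Let $M$ be a lattice isometric to $L_m$. A \emph{frame} of $M$ is an orthogonal basis $F=(p;r_1,\dots,r_m)$ in which $p$ has norm $-\tau$ and the $r_i$ are short roots. We identify two such bases if they differ by a permutation of the $r_i$ and by multiplying the vectors on the right by elements of $\cU$. The vectors $r_i\eps$ with $\eps\in\cU$ are the \emph{roots of $F$}.

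Given a root $e$ of $F$, we obtain a new frame $F(e)$ by replacing $p$ and $e$ with
\begin{equation}\label{eq:move}
p^*=\tau(p+e),\qquad e^*=p+\tau e
\end{equation}
and keeping the other $m-1$ basis vectors. We say that $F$ and $F(e)$ are \emph{adjacent}. The notation $F(e)$ depends on the representative $p$, but the set of frames adjacent to $F$ does not. Adjacency is symmetric, because $\tau(p^*-e^*)=p$ and $p^*-\tau e^*=-e$. The reflection in the long root $\tau^{-1}p+\tau e$ interchanges $F$ and $F(e)$.

\begin{lemma}\label{lem:frames}
\begin{enumerate}
\item For $\zeta\in\cZ$ the frames $F(e)$ and $F(e\zeta)$ are adjacent, and
\begin{equation}\label{eq:triangle}
p^*-\tau e^*\zeta^{-1}=(p+\tau e\zeta)\,\zeta^{2}.
\end{equation}
\item If $\Gamma_m=G_m$, then any two frames of $M$ are joined by a chain of adjacent frames.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying \eqref{eq:zeta} to $\zeta$ and $\zeta^{-1}$, we find
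\begin{align*}
\tau(p^*-e^*\zeta^{-1})&=\tau\bigl(p(\tau-\zeta^{-1})+e\,\tau(1-\zeta^{-1})\bigr)=\tau(p+e\zeta)\,\zeta,\\
p^*-\tau e^*\zeta^{-1}&=p\,\tau(1-\zeta^{-1})+\tau e(1-\tau\zeta^{-1})=p\zeta^2+\tau e\zeta^3.
\end{align*}
So the move \eqref{eq:move}, applied to $F(e)$ and its root $-e^*\zeta^{-1}$, produces $F(e\zeta)$.

(2) We may take $M=L_m$. Every frame has the form $gF_0$ with $g\in\Gamma_m$, where $F_0=(e_0;e_1,\dots,e_m)$. If $h$ is monomial then $ghF_0=gF_0$, while $gTF_0$ is adjacent to $gF_0$.
\end{proof}

\section{Generators in dimension at most three}\label{sec:three}

In this section we prove Theorem \ref{mth2}. Lemma \ref{lem:units} (1) lets us lower the height of an isometry until it is at most $2\tau^4$, and positivity at the second real place rules out the small heights that remain.

\begin{theorem}\label{th:three}
We have $\Gamma_n=G_n$ for $1\le n\le3$.
\end{theorem}

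\begin{proof}
For $g\in\Gamma_n$ write $ge_0=(x_0,\dots,x_n)$, and put $h(g)=\abs{x_0}^2$ and $a_i=\abs{x_i}^2$ for $i\ge1$. We call $h=h(g)$ the height of $g$. Since $\tau^2h(g)=\abs{\latt{e_0,ge_0}}^2$, we have $h(g^{-1})=h(g)$. The vector $ge_0$ has norm $-\tau$, so
\begin{equation}\label{eq:sums}
\sum_{i=1}^n a_i=\tau(h-1),\qquad \sum_{i=1}^n a_i'=\tau^{-1}(1-h')<\tau^{-1}.
\end{equation}
In particular $0<h'\le1$, and only finitely many heights lie below any bound. We may therefore assume that $g$ has minimal height in the double coset $G_ngG_n$. Then $g^{-1}$ also has minimal height in its double coset. We will show that $g$ is monomial, which proves the theorem by Lemma \ref{lem:monomial}.

We first claim that
\begin{equation}\label{eq:half}
a_i\le h/2\quad\text{for all } i\ge1.
\end{equation}
Suppose not, and put $u=\abs{x_i}/\abs{x_0}$. Then $1/\sqrt2<u<\sqrt\tau$ by \eqref{eq:sums}. Choose $\eps\in\cU$ by applying Lemma \ref{lem:units} (1) to $y=x_ix_0^{-1}$. A monomial element followed by $T$ turns $ge_0$ into a vector with first coordinate $\tau x_0-\eps x_i$, and
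$$
\frac{\abs{\tau x_0-\eps x_i}^2}{\abs{x_0}^2}\le\tau^2-\frac{\tau^3}{\sqrt2}\,u+u^2
=1+\Bigl(u-\frac1{\sqrt2}\Bigr)\bigl(u-\sqrt2\,\tau\bigr)<1.
$$
This contradicts the minimality of $h$ and proves \eqref{eq:half}.

Since $n\le3$, we obtain $\tau(h-1)\le3h/2$. As $2\tau-3=\tau^{-3}$, this means that $h\le2\tau^4$.

Suppose that $h=2\tau^4$. Then equality holds throughout, so $n=3$ and $a_1=a_2=a_3=\tau^4$. The same is true for $g^{-1}$. Write $ge_1=(y_0,\dots,y_3)$. We have
$$
\tau^2\abs{y_0}^2=\abs{\latt{e_0,ge_1}}^2=\abs{\latt{g^{-1}e_0,e_1}}^2=\tau^4,
$$
so $\abs{y_0}^2=\tau^2$ and $\abs{y_1}^2+\abs{y_2}^2+\abs{y_3}^2=1+\tau^3=2\tau^2$. Since $2$ is not a sum of three totally positive integers, at most two of $y_1,y_2,y_3$ are nonzero. The vectors $ge_0$ and $ge_1$ are orthogonal, so the Cauchy--Schwarz inequality gives
$$
2\tau^8=\abs{\tau\,\overline{x}_0y_0}^2=\Bigl|\sum_{i=1}^3\overline{x}_iy_i\Bigr|^2\le2\tau^4\cdot2\tau^2 .
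$$
This is false because $\tau^2>2$.

Hence $h<2\tau^4$. If $a_i\ne0$, then $a_i<\tau^4$ and $a_i'<\tau^{-1}$, so $\Nm(a_i)<\tau^3<5$ and $a_i$ has the form $\tau^{2j}$ or $2\tau^{2j}$. The inequality $a_i'<\tau^{-1}$ forces $j\ge1$ in the first case and $j\ge2$ in the second, so $a_i=\tau^2$. Because $2\tau^{-2}>\tau^{-1}$, the second relation in \eqref{eq:sums} shows that all the other $a_l$ vanish. The first relation then gives $h=\tau^2=a_i$, contrary to \eqref{eq:half}. So every $a_i$ is zero, and $g$ is monomial by Lemma \ref{lem:monomial}.
\end{proof}

\section{Descent on hyperplanes and dimension four}\label{sec:four}

For $n\ge4$ the inequalities \eqref{eq:sums} and \eqref{eq:half} do not bound the height. We now show that the conclusion of Theorem \ref{th:three} nevertheless implies generation by reflections in the next dimension.

\begin{theorem}\label{th:step}
Let $n\ge4$ and suppose that $\Gamma_{n-1}=G_{n-1}$. Then $\Gamma_n=R_n$. In particular, $\Gamma_4$ is generated by reflections.
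\end{theorem}

The hypotheses of the theorem are in force throughout this section, and we write $L=L_n$.

\subsection{Equivalence of short roots}
We call two short roots of $L$ \emph{equivalent} if they lie in the same $R_n$-orbit, and we denote the class of $r$ by $[r]$. We have $[r\eps]=[r]$ for $\eps\in\cU$. Orthogonal short roots $r,s$ are also equivalent, since $\sigma_{r-s}$ interchanges them.

\begin{definition}
A vector $v\in L$ of positive norm is \emph{coherent} if all short roots of $L$ orthogonal to $v$ are equivalent. Such roots exist by Lemma \ref{lem:lattices} (3), and we denote their class by $c(v)$.
\end{definition}

Coherence depends only on the line $vB$. A short root $r$ is coherent, with $c(r)=[r]$. By Lemma \ref{lem:lattices} (3),
\begin{equation}\label{eq:common}
c(v)=c(w)\quad\text{if $v$ and $w$ are coherent and span a positive-definite subspace.}
\end{equation}

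Our aim is to prove that every vector of positive norm is coherent. Let $v\in L$ be primitive of norm $d>0$, and put $M=L\cap v^\perp$. By Lemma \ref{lem:lattices} (2) we can choose a lattice $M^+\cong L_{n-1}$ containing $M$, and the quotient map
$$
f:M^+\longrightarrow V:=M^+/M
$$
takes values in a module with $\Nm(d)^2$ elements. Frames will always be frames of $M^+$. We call a short root $r$ of $M^+$ \emph{good} if $f(r)=0$. Thus the good roots are exactly the short roots of $L$ that are orthogonal to $v$. Every short root of $M^+$ is a root of some frame, by Lemma \ref{lem:lattices} (1) applied to its orthogonal complement. By Lemma \ref{lem:frames} (2), any two frames are joined by a chain of adjacent frames.

\subsection{Vectors of norm two}
The descent will stop at long roots, so we treat these first.

\begin{proposition}\label{prop:two}
If $\Nm(d)=4$, then $v$ is coherent.
\end{proposition}

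\begin{proof}
By Lemma \ref{lem:units} (2), $V$ is a plane over $\FF_4=\{0,1,\tau,\tau^2\}$, and $\cU$ is transitive on its nonzero vectors. We divide the frames $F=(p;r_1,\dots,r_{n-1})$ into three types:
\begin{enumerate}
\item[(A)] some root of $F$ is good;
\item[(B)] no root of $F$ is good, and $f(p)\ne0$;
\item[(C)] no root of $F$ is good, and $f(p)=0$.
\end{enumerate}
We will attach an equivalence class $c(F)$ to each frame of type A or B and show that it does not depend on $F$.

\smallskip
\emph{Step 1: the definition of $c(F)$.} For $F$ of type A, let $c(F)$ be the class of any good root of $F$. This is well defined because two roots of $F$ are proportional or orthogonal.

For $F$ of type B, let $c(F)$ be the class of any good root of the form $p+\tau e$, where $e$ is a root of $F$. The condition on $e$ is $f(e)=\tau^{-1}f(p)$, and by transitivity it has solutions in each set $r_i\cU$. If $e$ and $\tilde e$ are orthogonal solutions, then $e-\tilde e$ is a long root of $M$, and its reflection interchanges $p+\tau e$ and $p+\tau\tilde e$. Two solutions in the same set $r_i\cU$ are both orthogonal to a solution in another set $r_j\cU$. Finally, replacing $p$ by $p\eps$ multiplies the good roots in question by $\eps$. So $c(F)$ is well defined.

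If $t$ is a long root of $M$, then $\sigma_t$ lies in $R_n$, preserves $M^+$ and satisfies $f\circ\sigma_t=f$. It therefore preserves types, and
\begin{equation}\label{eq:invariance}
c(\sigma_tF)=c(F).
\end{equation}

\smallskip
\emph{Step 2: if neither $F$ nor $F^*=F(e)$ has type C, then $c(F)=c(F^*)$.} This is clear if the two frames have a good root in common, so assume that they do not. Put $a=f(p)$ and $b=f(e)$. In the notation of \eqref{eq:move},
$$
f(p^*)=\tau(a+b),\qquad f(e^*)=a+\tau b.
$$
The long root $t=\tau^{-1}p+\tau e$, whose reflection interchanges $F$ and $F^*$, lies in $M$ if and only if $a=\tau^2b$. In that case we are done by \eqref{eq:invariance}. This covers the case in which both $e$ and $e^*$ are good, since then $a=b=0$.

If $e^*$ is good and $e$ is not, then $F$ has type B, $F^*$ has type A, and both classes are $[e^*]$ by definition. The case in which $e$ is good and $e^*$ is not follows by symmetry.

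In the remaining case both frames have type B and $a\ne\tau^2b$. Then $b\ne0$, and $a$ is different from $0$, $b$, $\tau b$ and $\tau^2b$. So $b$ and $z:=\tau^{-1}a$ form a basis of $V$. The linear map given by $b\mapsto z$ and $z\mapsto b+\tau z$ has determinant $1$ and trace $\tau$. By Lemma \ref{lem:units} (2), it is induced by some $\zeta\in\cU$ with $2\re\zeta\equiv\tau \pmod 2$. The list of real parts in $\cU$ shows that $2\re\zeta=\pm\tau$, and after a change of sign we may assume that $\zeta\in\cZ$. Now
$$
f(p+\tau e\zeta)=a+\tau z=0,
$$
so $p+\tau e\zeta$ is a good root and its class is $c(F)$. By \eqref{eq:triangle}, the root $p^*+\tau(-e^*\zeta^{-1})$ is a multiple of it by an element of $\cU$. This root is therefore good as well, and its class is $c(F^*)$ by definition. Hence $c(F)=c(F^*)$.

\smallskip
\emph{Step 3: if $F$ has type C, then all frames adjacent to $F$ have type B and have the same class.} Since $f(p)=0$, we have $f(p^*)=f(e^*)=\tau f(e)\ne0$ for every root $e$ of $F$. So $F(e)$ has type B. By Lemma \ref{lem:frames} (1) and Step 2, $c(F(e\zeta))=c(F(e))$ for $\zeta\in\cZ$. As $\cZ$ generates $\cU$, the class $c(F(e))$ is constant on each set $r_i\cU$. For $i\ne j$, choose $e\in r_i\cU$ and $\tilde e\in r_j\cU$ with $f(e)=f(\tilde e)$. Then $e-\tilde e$ is a long root of $M$ whose reflection interchanges $F(e)$ and $F(\tilde e)$, and the claim follows from \eqref{eq:invariance}.

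\smallskip
Now let $r$ and $s$ be good roots. They are roots of two frames of type A, which we join by a chain of adjacent frames. By Steps 2 and 3, all frames of type A or B in the chain have the same class. Hence $[r]=[s]$.
\end{proof}

\subsection{The descent}
For larger norms, each step of a chain of frames supplies a vector that is shorter than $v$.

\begin{lemma}\label{lem:short}
Suppose that $\Nm(d)\ge5$, and let $r_1,r_2$ be orthogonal short roots of $M^+$. Then there is a nonzero vector $w\in M\cap(r_1\cI+r_2\cI)$ with $\Nm(\latt{w,w})<\Nm(d)$.
\end{lemma}

\begin{proof}
Write $D=\Nm(d)$. If $D=5$, then by Lemma \ref{lem:units} (2) one of the vectors $r_1$, $r_2$ and $r_1-r_2\eps$ with $\eps\in\cU$ lies in $M$. Its norm is $1$ or $2$, and $\Nm(2)=4$.

Let $D>5$. We regard $P=r_1\cI+r_2\cI$ as a $\ZZ$-lattice of rank $16$ with the quadratic form
$$
Q(x)=\Tr\Bigl(\frac{\latt{x,x}}{2+\tau}\Bigr).
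$$
The number $2+\tau=\tau\sqrt5$ is a totally positive generator of the different of $k$. The order $\cI$ is self-dual for the reduced trace, because $B$ is unramified at all finite primes. So $Q$ is positive-definite and integer-valued, and the bilinear form $Q(x+y)-Q(x)-Q(y)$ is unimodular. The sublattice $M\cap P$ has index at most $D^2$, and so it has determinant at most $D^4$. Blichfeldt's bound \cite{Bli14} for the Hermite constant gives
$$
\gamma_{16}\le\frac2\pi\,(9!)^{1/8}<3.16 .
$$
Hence $M\cap P$ contains a nonzero vector $w$ with $2Q(w)<3.16\,D^{1/4}$. On the other hand, the inequality of arithmetic and geometric means and $\Nm(2+\tau)=5$ imply
$$
\Nm(\latt{w,w})\le\tfrac54\,Q(w)^2 .
$$
If $D\le9$, then $Q(w)<2.74$, so $Q(w)\le2$ and $\Nm(\latt{w,w})\le5<D$. If $D\ge10$, then $\Nm(\latt{w,w})<3.13\sqrt D<D$.
\end{proof}

\begin{proposition}\label{prop:coherent}
Every vector $v\in L$ of positive norm is coherent.
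\end{proposition}

\begin{proof}
We use induction on the positive integer $\Nm(d)$, where $d=\latt{v,v}$. Replacing $v$ by a primitive vector on the same line does not increase $\Nm(d)$, so we may assume that $v$ is primitive. If $\Nm(d)=1$, then $v$ is a short root times a power of $\tau$, and it is coherent. The values $2$ and $3$ do not occur, and the case $\Nm(d)=4$ is Proposition \ref{prop:two}.

Let $\Nm(d)\ge5$ and let $r,s$ be good roots. Choose a chain of adjacent frames $F_0,\dots,F_l$ such that $r$ is a root of $F_0$ and $s$ is a root of $F_l$. For $1\le i\le l$, the frames $F_{i-1}$ and $F_i$ share $n-2\ge2$ mutually orthogonal roots. By Lemma \ref{lem:short}, their span contains a nonzero vector $w_i\in M$ with $\Nm(\latt{w_i,w_i})<\Nm(d)$. This is a vector of $L$ of positive norm, so it is coherent by induction. Put $w_0=r$ and $w_{l+1}=s$. For $0\le i\le l$, both $w_i$ and $w_{i+1}$ lie in the span of the roots of $F_i$, which is positive-definite. Therefore \eqref{eq:common} gives
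\[
[r]=c(w_0)=c(w_1)=\dots=c(w_{l+1})=[s].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:step}]
Let $r$ and $s$ be short roots of $L$. The subspace orthogonal to both has dimension at least $3$ over $B$, so it contains a vector of $L$ of positive norm. By Proposition \ref{prop:coherent}, $r$ and $s$ are equivalent. Thus $R_n$ is transitive on short roots. The stabilizer of $e_n$ in $\Gamma_n$ is $\Gamma_{n-1}=G_{n-1}$, which is contained in $R_n$. It follows that $\Gamma_n=R_n$. For $n=4$ the hypothesis holds by Theorem \ref{th:three}.
\end{proof}

\section{Open questions}\label{sec:open}

Our results leave the following questions open.
\begin{enumerate}
\item Is $\Gamma_5$ generated by reflections? By Theorem \ref{th:step} this would follow from $\Gamma_4=G_4$. Our proof does not give this equality, because Proposition \ref{prop:two} uses reflections which are not known to lie in $G_4$.
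\item Is the dimension of a cocompact reflection group on quaternionic hyperbolic space bounded, as it is in the real case by \cite{Vin84}?
\item Allcock \cite{All99} constructed reflection groups of finite covolume on the octonionic hyperbolic plane, and these have cusps. Is there a cocompact one? The descent of \S\ref{sec:four} needs at least four dimensions and does not apply there.
\end{enumerate}

\end{document}
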